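\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{A Short Proof of Uniform Recovery from\\ Subgaussian Multi-Sensor Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chun and Adcock proved that a parallel acquisition system with subgaussian sensors has the Asymmetric Restricted Isometry Property (ARIP) once the number of measurements is nearly linear in the sparsity. Their proof rests on the Krahmer--Mendelson--Rauhut theorem on suprema of chaos processes and on estimates of an entropy integral. We give a short proof whose only nonelementary ingredient is the Hanson--Wright inequality for a single matrix. The quadratic form attached to a sparse vector is written exactly as a sum of averages of forms from small finite families, after which a union bound suffices. The proof covers distinct and identical sampling, unequal numbers of measurements per sensor, and both the nonuniversal and the universal guarantees. It also saves a logarithm: the factor $\ln^2(2s)$ in the nonuniversal conditions becomes $\ln(2s)$. The same saving follows for block-diagonal and partial random circulant matrices.
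\end{abstract}

\section{Introduction}

Compressed sensing recovers a vector $x\in\bbC^N$ with $s$ significant entries from noisy observations of $Ax$, where $A\in\bbC^{m\times N}$ has far fewer rows than columns. A single matrix $A$ serves for all such $x$ if it distorts the lengths of sparse vectors only mildly. When the entries of $A$ are independent and subgaussian, this property follows from one concentration inequality and a union bound. Structured matrices have generally needed heavier tools. Here we show that the same two ingredients suffice for multi-sensor systems.

\subsection{Parallel acquisition}

In the model of \cite{CA17}, the signal is observed by $C$ sensors, and sensor $c$ records $\tilde A_cH_cUx$. The unitary matrix $U$ is the sparsity basis, the deterministic matrix $H_c$ is the profile of the sensor, and $\tilde A_c$ is random. The sampling is called \emph{distinct} if the $\tilde A_c$ are independent and \emph{identical} if they coincide. Applications include parallel MRI and multi-view imaging.

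For subgaussian $\tilde A_c$, the main theorems of Chun and Adcock \cite{CA} give the ARIP, with distortion $\delta$ and failure probability $\varepsilon$, under either of the conditions
\begin{equation}\label{eq:old}
m\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Gamma^2\cdot s\cdot L_1
\qquad\text{or}\qquad
m\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Xi^2\cdot s\cdot L_2,
\end{equation}
where
\begin{equation}\label{eq:L12}
L_1=\ln^2(2s)\ln(2N)\ln(2m)+\ln(2/\varepsilon),\qquad
L_2=\ln(2N/s)+s^{-1}\ln(2/\varepsilon).
\end{equation}
The parameters $\alpha,\beta,\Gamma,\Xi$ are defined in \S\ref{s:main}. The second condition does not involve $U$ and is therefore called \emph{universal}.

\subsection{Contributions}

We prove both guarantees, for both sampling schemes, with $L_1$ replaced by
\begin{equation}\label{eq:L0}
L_0=\ln(2s)\ln(2N)\ln(2m)+\ln(2/\varepsilon).
\end{equation}
Since $L_0\le L_1/\ln 2$, this contains \eqref{eq:old} for all values of the parameters.

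Apart from linear algebra and basic probability, we quote only the Hanson--Wright inequality, which concerns one fixed quadratic form. The passage from one form to all sparse vectors is carried out in full in \S\ref{s:chaos}. It involves no $\gamma_2$ functional, covering number, entropy integral or decoupling of a supremum. A short count of words takes the place of the noncommutative Khintchine inequality. The nonuniversal proof does use dyadic scales, but there are no increments or approximation errors to add up, because its decomposition is an identity.

\subsection{Relation to previous work}

The proof in \cite{CA} extends that of Eftekhari, Yap, Rozell and Wakin \cite{EYRW} for block-diagonal matrices. It applies the chaos theorem of Krahmer, Mendelson and Rauhut \cite{KMR}, and bounds the resulting $\gamma_2$ functional by Dudley's integral. The integrand is estimated by volume at small scales, and by Maurey's lemma and the noncommutative Khintchine inequality at large scales. The chaos theorem in turn is proved by decoupling, generic chaining and a self-bounding argument, together with the majorizing measure theorem for general subgaussian entries. Dirksen \cite{Dirksen} streamlined its proof, still by decoupling and generic chaining. His version, followed by the covering estimates, is the simplest earlier route to \eqref{eq:old} that we know. Extensions to other distributions \cite{CDD,DSUW} also go through chaining functionals.

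The closest antecedents of our argument concern subsampled Fourier matrices. Building on Bourgain \cite{Bourgain}, Haviv and Regev \cite{HR} group the rows according to the first scale at which an empirical approximation of the signal becomes large. Our projections $P_k$ are an operator version of their row sets, with singular subspaces in place of coordinates. Haviv and Regev then approximate the signal on each set more and more accurately. We instead resample it twice, independently and without bias. This removes the refinement step and gives the factor $\delta^{-2}$ with no loss. Burstein, Iosevich and Krause \cite{BIK} have recently sharpened the Fourier bound by an entropic argument over amplitude levels. These works treat randomly selected rows, and their statements do not cover identical sampling, where the rows are dependent.

Sampling from a convex combination is Maurey's empirical method \cite{Pisier}, used for restricted isometries by Rudelson and Vershynin \cite{RV08}. Averaging a quadratic form over such samples also appears in Oliveira's transfer principle \cite{Oliveira}. The matrix estimate in Lemma \ref{l:sample} is a known consequence of the type 2 property of Schatten classes \cite{TJ}; we prove it by the usual trace method.

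\subsection{Notation}

For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm. The standard basis of $\bbC^N$ is $e_1,\dots,e_N$, and $\I$ is the imaginary unit. Constants hidden by $\lesssim$ and $\gtrsim$ depend only on the subgaussian parameter $\phi$. In a hypothesis, $\gtrsim$ means that the constant is sufficiently large. Throughout, $1\le s\le N$ is an integer and $0<\delta,\varepsilon<1$.

\section{Main results}\label{s:main}

\subsection{Preliminaries}

\begin{definition}[ARIP]
A matrix $A\in\bbC^{m\times N}$ has the ARIP of order $s$ with bounds $(a,b)$, where $0<a\le b$, if $a\|z\|_2^2\le\|Az\|_2^2\le b\|z\|_2^2$ for every $z$ with at most $s$ nonzero entries.
\end{definition}

The ARIP of order $2s$ with $b/a<(\sqrt2+1)/(\sqrt2-1)$ gives uniform, stable and robust recovery by $\ell^1$ minimization; see \cite[\S2.1]{CA}.

We call a real or complex random vector or matrix \emph{$\phi$-subgaussian} if its entries $X$ are independent and satisfy $\bbE X=0$, $\bbE|X|^2=1$ and $\bbP(|X|\ge\phi t)\le2e^{-t^2/2}$ for $t\ge1$. Fix a unitary $U\in\bbC^{N\times N}$ and profiles $H_1,\dots,H_C\in\bbC^{N\times N}$ that satisfy the joint near-isometry condition
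\begin{equation}\label{eq:joint}
\alpha I\preceq C^{-1}\sum_{c=1}^CH_c^*H_c\preceq\beta I,\qquad 0<\alpha\le\beta.
\end{equation}

\subsection{Distinct sampling}

Let $\tilde A_c\in\bbC^{m_c\times N}$, $c=1,\dots,C$, be independent $\phi$-subgaussian matrices. Put $m=m_1+\dots+m_C$ and $m_*=C\min_cm_c$, so that $m_*=m$ when the $m_c$ are equal. Define
\begin{equation}\label{eq:Adist}
A=\begin{bmatrix}(Cm_1)^{-1/2}\tilde A_1H_1U\\ \vdots\\ (Cm_C)^{-1/2}\tilde A_CH_CU\end{bmatrix},\qquad
\begin{aligned}
\Gamma_{\mathrm{distinct}}&=\alpha^{-1/2}\max_{c,j}\|H_cUe_j\|_2,\\
\Xi_{\mathrm{distinct}}&=\alpha^{-1/2}\max_c\|H_c\|.
\end{aligned}
\end{equation}

\begin{theorem}[ARIP for distinct sampling]\label{t:dist}
Let $L_0$ and $L_2$ be given by \eqref{eq:L0} and \eqref{eq:L12}, and suppose that
\[
m_*\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Gamma_{\mathrm{distinct}}^2\cdot s\cdot L_0
\qquad\text{or}\qquad
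m_*\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Xi_{\mathrm{distinct}}^2\cdot s\cdot L_2 .
\]
Then the matrix \eqref{eq:Adist} has the ARIP of order $s$ with bounds $((1-\delta)\alpha,(1+\delta)\beta)$, except with probability at most $\varepsilon$.
\end{theorem}

\subsection{Identical sampling}

Now let $C$ divide $m$, let $\tilde A\in\bbC^{m/C\times N}$ be $\phi$-subgaussian, and define
\begin{equation}\label{eq:Aidt}
A=\frac1{\sqrt m}\begin{bmatrix}\tilde AH_1U\\ \vdots\\ \tilde AH_CU\end{bmatrix},\qquad
\begin{aligned}
\Gamma_{\mathrm{identical}}&=\alpha^{-1/2}\max_j\big\|[\,H_1Ue_j\ \cdots\ H_CUe_j\,]\big\|,\\
\Xi_{\mathrm{identical}}&=\alpha^{-1/2}\big\|[\,H_1\ \cdots\ H_C\,]\big\|.
\end{aligned}
\end{equation}

\begin{theorem}[ARIP for identical sampling]\label{t:idt}
Suppose that
\[
m\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Gamma_{\mathrm{identical}}^2\cdot s\cdot L_0
\qquad\text{or}\qquad
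m\gtrsim\delta^{-2}\cdot\frac\beta\alpha\cdot\Xi_{\mathrm{identical}}^2\cdot s\cdot L_2 .
\]
Then the matrix \eqref{eq:Aidt} has the ARIP of order $s$ with bounds $((1-\delta)\alpha,(1+\delta)\beta)$, except with probability at most $\varepsilon$.
\end{theorem}

\begin{remark}
The universal conditions above are those announced in the introduction of \cite{CA} and obtained in its proofs. In \S2 of the arXiv text they are displayed without the factor $s$. That is a misprint, since the ARIP forces $m\ge s$.
\end{remark}

\section{Examples}

In both examples $\alpha=\beta=1$, so the ARIP is the usual restricted isometry property with constant $\delta$.

\subsection{Block-diagonal matrices}

Split $\{1,\dots,N\}$ into $C$ intervals of equal length, let $H_c$ be $\sqrt C$ times the coordinate projection onto interval $c$, and take $m_c=m/C$. Then \eqref{eq:Adist} is a block-diagonal matrix with independent blocks, multiplied by $U$. If $U_c$ consists of the rows of $U$ in interval $c$, Theorem \ref{t:dist} gives the sufficient condition
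\[
m\gtrsim\delta^{-2}\cdot C\max_{c,j}\|U_ce_j\|_2^2\cdot s\cdot L_0 .
\]
This has one logarithm fewer than the conditions in \cite{CA,EYRW}.

\subsection{Partial random circulant matrices}

Take $C=m$ and $U=I$, and let $H_1,\dots,H_m$ be different cyclic shifts. Then \eqref{eq:Aidt} consists of $m$ prescribed rows of a normalized random circulant matrix. The vectors $H_1e_j,\dots,H_me_j$ are orthonormal, so $\Gamma_{\mathrm{identical}}=1$. By Theorem \ref{t:idt}, it is enough that
\[
m\gtrsim\delta^{-2}\cdot s\cdot\big(\ln(2s)\ln(2N)\ln(2m)+\ln(2/\varepsilon)\big).
\]
The corresponding product of logarithms in \cite{KMR} is $\ln^2(s)\ln^2(N)$. For results that assume randomly chosen rows, see \cite{HPX,MRW}.

\section{Outline of the proofs}\label{s:outline}

In both schemes $Az$ is linear in $z$ and linear in the underlying random entries. In \S\ref{s:sensors} we use this to deduce Theorems \ref{t:dist} and \ref{t:idt} from the next result. Let
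\[
T_s=\{z\in\bbC^N:\|z\|_2\le1,\ \|z\|_1\le\sqrt s\},
\]
a set that contains every $s$-sparse unit vector.

\begin{theorem}\label{t:chaos}
Let $\xi\in\bbC^n$ be $\phi$-subgaussian, let $\theta>0$, and let $V:\bbC^N\to\bbC^{m\times n}$ be linear with $\|V(z)\|_F\le\|z\|_2$ for all $z$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\|V(e_j)\|\le\theta$ for all $j$, and $\eta=\theta\sqrt{sL_0}$;
\item[(b)] $\|V(z)\|\le\theta\|z\|_2$ for all $z$, and $\eta=\theta\sqrt{sL_2}$.
\end{enumerate}
Then, with probability at least $1-\varepsilon$,
\[
\sup_{z\in T_s}\Big|\|V(z)\xi\|_2^2-\|V(z)\|_F^2\Big|\lesssim\eta+\eta^2 .
\]
\end{theorem}

Write
\[
q(M)=\xi^*M\xi-\tr M,\qquad M\in\bbC^{n\times n}.
\]
The function $q$ is linear, and the quantity to be bounded is $|q(V(z)^*V(z))|$. We need two standard facts. The first controls $q$ at a single matrix.

\begin{lemma}[Hanson--Wright inequality]\label{l:HW}
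There is a constant $\kappa$, depending only on $\phi$, such that for each $M\in\bbC^{n\times n}$ and $u\ge1$ the inequality
\begin{equation}\label{eq:HW}
|q(M)|\le\kappa\big(\sqrt u\,\|M\|_F+u\|M\|\big)
\end{equation}
fails with probability at most $e^{-u}$.
\end{lemma}

The second represents each $z\in T_s$ as a mean. Call the $4N$ vectors $\pm\sqrt{2s}\,e_j$ and $\pm\I\sqrt{2s}\,e_j$ \emph{atoms}. Let $D_\ell$ be the set of averages of $\ell$ atoms, with repetitions allowed, and put $p=\lceil\ln(2m)\rceil$.

\begin{lemma}[Empirical averages]\label{l:sample}
Let $V:\bbC^N\to\bbC^{m\times n}$ be linear with $\max_j\|V(e_j)\|\le\theta$. For each $z\in T_s$ and each integer $\ell\ge1$ there is a random vector $x\in D_\ell$ such that $\bbE_xx=z$, $\bbE_x\|x\|_2^2\le1+2s/\ell$ and, if $\ell\ge p$,
\[
\bbE_x\|V(x)-V(z)\|\le8\theta\sqrt{sp/\ell}.
\]
\end{lemma}

Here and below, $\bbE_x$ is an average over this auxiliary vector only, with $\xi$ held fixed. In \S\ref{s:lemmas} we prove Lemma \ref{l:sample} and derive Lemma \ref{l:HW} from its published real version.

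The proof of Theorem \ref{t:chaos} is built on the following identity. If the orthogonal projections $P_k$ sum to $I$, and $x_k,x_k'$ are independent with mean $z$, then
\[
V(z)^*V(z)=\sum_k\bbE_{x_k,x_k'}\,V(x_k)^*P_kV(x_k').
\]
In case (b) the single projection $I$ is enough. In case (a) we choose the $P_k$ so that the matrices in term $k$ are described by about $2^kp$ atoms and have spectral norm at most of order $2^{-k}\theta^2s$ on average. The powers of two then cancel in \eqref{eq:HW}.

\section{Proofs I -- Theorem \ref{t:chaos}}\label{s:chaos}

\subsection{Averaging the Hanson--Wright inequality}

Fix a value of $\xi$ and an orthogonal projection $P$ on $\bbC^m$. Suppose that \eqref{eq:HW} holds for all the matrices $M=V(x)^*PV(x')$ with $x,x'\in D_\ell$. Since $M=(PV(x))^*(PV(x'))$, we have
\[
\|M\|_F\le\|PV(x)\|\,\|PV(x')\|_F,\qquad \|M\|\le\|PV(x)\|\,\|PV(x')\|.
\]
Now let $x,x'\in D_\ell$ be independent and identically distributed with mean $z$. The mean of $M$ is $V(z)^*PV(z)$ and $q$ is linear, so averaging \eqref{eq:HW} gives
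\begin{equation}\label{eq:avg}
\big|q\big(V(z)^*PV(z)\big)\big|\le\kappa\big(\sqrt u\,\tau f+u\tau^2\big),\qquad
\tau=\bbE_x\|PV(x)\|,\quad f=\bbE_x\|PV(x)\|_F .
\end{equation}

\subsection{Proof in case (b)}

Counting multisets gives $|D_s|\le\binom{4N+s-1}{s}\le(5eN/s)^s$. Put
\[
u=2s\ln(5eN/s)+\ln(1/\varepsilon)\lesssim sL_2 .
\]
By a union bound, with probability at least $1-\varepsilon$ the inequality \eqref{eq:HW} holds for all $V(x)^*V(x')$ with $x,x'\in D_s$. Given $z\in T_s$, take $x$ from Lemma \ref{l:sample} with $\ell=s$, so that $\bbE_x\|x\|_2\le\sqrt3$. Then \eqref{eq:avg} applies with $P=I$, $\tau\le\sqrt3\,\theta$ and $f\le\sqrt3$, and gives $|q(V(z)^*V(z))|\lesssim\eta+\eta^2$. \qed

\subsection{Proof in case (a)}

Let $K=\lceil\log_2s\rceil$, and for $0\le k\le K$ put
\[
\ell_k=2^kp,\qquad t_k=8\theta\sqrt{s/2^k},\qquad u_k=7\ell_k\ln(4N)+\ln(1/\varepsilon).
\]
These numbers satisfy
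\begin{equation}\label{eq:budget}
\sum_{k=0}^Ku_kt_k^2\le64\,\theta^2s\big(7(K+1)p\ln(4N)+2\ln(1/\varepsilon)\big)\lesssim\eta^2 .
\end{equation}

\subsubsection{The projections and the union bound}

Consider any sequence $y_1\in D_{\ell_1},\dots,y_K\in D_{\ell_K}$. Let $G_k\subseteq\bbC^m$ be the span of the left singular vectors of $V(y_k)$ whose singular values exceed $2t_k$. Form the increasing subspaces
\[
W_0=\{0\},\qquad W_k=G_1+\dots+G_k\quad(1\le k\le K),\qquad W_{K+1}=\bbC^m .
\]
For $0\le k\le K$, let $P_k$ be the orthogonal projection onto $W_{k+1}\cap W_k^\perp$. Then
\begin{equation}\label{eq:proj}
\sum_{k=0}^KP_k=I,\qquad
\|P_kV(y_k)\|\le2t_k\quad(k\ge1),\qquad
\rank P_k\le\dim G_{k+1}\quad(k<K).
\end{equation}
The middle assertion holds because the range of $P_k$ is orthogonal to $G_k$.

The projection $P_k$ depends only on the $y_j$ with $j\le k+1$, which together involve at most $4\ell_k$ atoms. Hence, as the sequence $(y_j)$ and the vectors $x,x'\in D_{\ell_k}$ vary, the matrix $V(x)^*P_kV(x')$ takes at most $(4N)^{6\ell_k}$ values. By Lemma \ref{l:HW}, all of them satisfy \eqref{eq:HW} with $u=u_k$, for every $k$, except with probability at most
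\[
\sum_{k=0}^K(4N)^{6\ell_k}e^{-u_k}=\varepsilon\sum_{k=0}^K(4N)^{-\ell_k}\le\varepsilon .
\]
This exceptional event makes no reference to $z$. From now on, fix $\xi$ outside it.

\subsubsection{Estimation of the spectral norms}

Let $z\in T_s$, and let $x_k$ be the random vector of Lemma \ref{l:sample} with $\ell=\ell_k$, so that
\[
\bbE_{x_k}\|V(x_k)-V(z)\|\le t_k .
\]
For $1\le k\le K$ we can therefore choose a fixed $y_k\in D_{\ell_k}$ with $\|V(y_k)-V(z)\|\le t_k$. Take the projections $P_k$ that belong to this sequence. They depend on $z$ but are not random. Put
\[
\tau_k=\bbE_{x_k}\|P_kV(x_k)\|,\qquad f_k=\bbE_{x_k}\|P_kV(x_k)\|_F .
\]
For $k\ge1$, \eqref{eq:proj} gives $\|P_kV(z)\|\le3t_k$. The same holds for $k=0$, since $\|V(z)\|\le\theta\|z\|_1\le t_0$. By the triangle inequality,
\begin{equation}\label{eq:tau}
\tau_k\le4t_k,\qquad 0\le k\le K .
\end{equation}

\subsubsection{Estimation of the Frobenius norms}

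Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $V(z)$. A perturbation of norm at most $t_k$ moves each of them by at most $t_k$, so $\dim G_k\le\#\{i:\sigma_i>t_k\}$. Using \eqref{eq:proj} and $t_k^2=2t_{k+1}^2$, and then summing a geometric series, we obtain
\[
\sum_{k=0}^{K-1}t_k^2\rank P_k\le2\sum_{k=1}^Kt_k^2\dim G_k
\le2\sum_i\ \sum_{k:\,t_k<\sigma_i}t_k^2\le4\sum_i\sigma_i^2=4\|V(z)\|_F^2\le4 .
\]
For $k<K$ we have $f_k^2\le\tau_k^2\rank P_k\le16\,t_k^2\rank P_k$. For $k=K$ we have $f_K\le\bbE_{x_K}\|x_K\|_2\le\sqrt3$, because $\ell_K\ge s$. Therefore
\begin{equation}\label{eq:f}
\sum_{k=0}^Kf_k^2\le64+3=67 .
\end{equation}

\subsubsection{Conclusion}

Apply \eqref{eq:avg} to each $P_k$ and add. By \eqref{eq:tau}, \eqref{eq:f}, the Cauchy--Schwarz inequality and \eqref{eq:budget},
\begin{align*}
\big|q\big(V(z)^*V(z)\big)\big|
&\le\kappa\sum_{k=0}^K\big(4\sqrt{u_k}\,t_kf_k+16\,u_kt_k^2\big)\\
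&\le4\kappa\Big(67\sum_{k=0}^Ku_kt_k^2\Big)^{1/2}+16\kappa\sum_{k=0}^Ku_kt_k^2\ \lesssim\ \eta+\eta^2 .
\end{align*}
Since $z\in T_s$ was arbitrary, Theorem \ref{t:chaos} is proved. \qed

\section{Proofs II -- Distinct and identical sampling}\label{s:sensors}

\subsection{Reformulation as a quadratic form}

For distinct sampling, let $\xi$ list the entries of $\tilde A_1,\dots,\tilde A_C$ row by row. Let $V(z)$ be block diagonal, with $m_c$ copies of the $1\times N$ block
\[
(\beta Cm_c)^{-1/2}(H_cUz)^T
\]
for each $c=1,\dots,C$ in turn.

For identical sampling, set $m_*=m$ and let $\xi$ list the entries of $\tilde A$ row by row. Let $V(z)$ be block diagonal, with $m/C$ copies of the $C\times N$ block
\[
(\beta m)^{-1/2}[\,H_1Uz\ \cdots\ H_CUz\,]^T=(\beta m)^{-1/2}\big([\,H_1\ \cdots\ H_C\,](I_C\otimes Uz)\big)^T .
\]

In both cases $\xi$ is $\phi$-subgaussian, $V$ is linear, $V(z)$ has $m$ rows, and $Az$ equals $\sqrt\beta\,V(z)\xi$ up to the order of its entries. By \eqref{eq:joint},
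\begin{equation}\label{eq:mean}
\alpha\|z\|_2^2\le\beta\|V(z)\|_F^2=C^{-1}\sum_{c=1}^C\|H_cUz\|_2^2\le\beta\|z\|_2^2 .
\end{equation}
Let $\Gamma$ and $\Xi$ be the parameters of the scheme in question. The spectral norm of a block-diagonal matrix is the largest norm of a block, so
\begin{equation}\label{eq:theta}
\|V(e_j)\|\le\sqrt{\frac{\alpha}{\beta m_*}}\;\Gamma,\qquad
\|V(z)\|\le\sqrt{\frac{\alpha}{\beta m_*}}\;\Xi\,\|z\|_2 .
\end{equation}

\subsection{Proofs of Theorems \ref{t:dist} and \ref{t:idt}}

Suppose that one of the two measurement conditions holds with constant $R\ge1$. By \eqref{eq:mean} and \eqref{eq:theta}, Theorem \ref{t:chaos} applies, in case (a) under the first condition and in case (b) under the second. Either way,
\[
\eta\le R^{-1/2}\,\delta\,\alpha/\beta\le1 .
\]
Hence, with probability at least $1-\varepsilon$,
\[
\sup_{z\in T_s}\Big|\|Az\|_2^2-\beta\|V(z)\|_F^2\Big|\lesssim\beta\eta\le R^{-1/2}\delta\alpha .
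\]
If $R$ is large enough in terms of $\phi$, the left side is at most $\delta\alpha$. Together with \eqref{eq:mean}, this gives $(1-\delta)\alpha\le\|Az\|_2^2\le(1+\delta)\beta$ for every $s$-sparse unit vector $z$. \qed

\section{Proofs of Lemmas \ref{l:HW} and \ref{l:sample}}\label{s:lemmas}

\subsection{Proof of Lemma \ref{l:HW}}

The published inequality \cite[Thm.~1.1]{RV13} reads as follows. If $\zeta\in\bbR^n$ has independent centered entries with subgaussian norms at most $\rho$, and $B\in\bbR^{n\times n}$, then for $t\ge0$
\[
\bbP\big(|\zeta^TB\zeta-\bbE\zeta^TB\zeta|>t\big)\le
2\exp\Big(-\kappa_0\min\Big\{\frac{t^2}{\rho^4\|B\|_F^2},\frac{t}{\rho^2\|B\|}\Big\}\Big),
\]
where $\kappa_0>0$ is absolute. When $\rho\lesssim1$, integrating the tail gives
\begin{equation}\label{eq:moment}
\|\zeta^TB\zeta-\bbE\zeta^TB\zeta\|_{L^u}\lesssim\sqrt u\,\|B\|_F+u\|B\|,\qquad u\ge1 .
\end{equation}
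This extends to complex $B$ by taking real and imaginary parts.

It remains to allow a complex vector $\xi=a+\I b$, in which $a_i$ and $b_i$ may be dependent. We have
\[
\xi^*M\xi=a^TMa+b^TMb+\I\,a^TBb,\qquad B=M-M^T .
\]
The first two terms are covered by \eqref{eq:moment}. Since $B$ has zero diagonal, $a^TBb$ is four times the average of $\sum_{i\in S,\,j\notin S}B_{ij}a_ib_j$ over all $S\subseteq\{1,\dots,n\}$. Each of these sums is a centered quadratic form in the independent variables $a_i$ $(i\in S)$ and $b_j$ $(j\notin S)$. Its matrix is a submatrix of $B$ padded with zeros, so \eqref{eq:moment} covers it too. The triangle inequality gives $\|q(M)\|_{L^u}\lesssim\sqrt u\,\|M\|_F+u\|M\|$, and Markov's inequality gives $\bbP(|q(M)|>e\|q(M)\|_{L^u})\le e^{-u}$. \qed

\subsection{Proof of Lemma \ref{l:sample}}

We have $\sum_j(|\operatorname{Re}z_j|+|\operatorname{Im}z_j|)\le\sqrt2\,\|z\|_1\le\sqrt{2s}$, so $z$ is a convex combination of atoms. Draw $w_1,\dots,w_\ell$ independently according to its weights, and let $x$ be their average. Then $\bbE_xx=z$ and
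\[
\bbE_x\|x\|_2^2=\|z\|_2^2+\ell^{-1}\big(2s-\|z\|_2^2\big)\le1+2s/\ell .
\]

Now let $\ell\ge p$. The matrices $Z_i=V(w_i)-V(z)$ are independent and centered, with $\|Z_i\|\le r:=2\theta\sqrt{2s}$. Their sum $Z=\ell\,(V(x)-V(z))$ satisfies
\[
\bbE\|Z\|^{2p}\le\bbE\tr(ZZ^*)^p=\sum_{i_1,\dots,i_{2p}=1}^{\ell}\bbE\tr\big(Z_{i_1}Z_{i_2}^*\cdots Z_{i_{2p-1}}Z_{i_{2p}}^*\big).
\]
Each product is an $m\times m$ matrix, so each term has modulus at most $mr^{2p}$. A term vanishes if some index occurs exactly once. Every other word $(i_1,\dots,i_{2p})$ uses at most $p$ different indices, and there are at most $\binom\ell p p^{2p}\le(e\ell p)^p$ such words. Since $m\le e^p$, Jensen's inequality gives
\[
\bbE\|Z\|\le m^{1/(2p)}\,r\sqrt{e\ell p}\le e\,r\sqrt{\ell p}\le8\theta\sqrt{s\ell p}.
\]
Dividing by $\ell$ finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Bourgain} J.~Bourgain, An improved estimate in the restricted isometry problem, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.\ 2116, Springer, 2014, 65--70.

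\bibitem{BIK} W.~Burstein, A.~Iosevich and B.~Krause, Fourier ratio and restricted isometry via entropic descent, arXiv:2609.22568, 2026.

\bibitem{CDD} Y.~Chen, G.~Dai and K.~Ding, The restricted isometry property of block diagonal matrices generated by $\varphi$-sub-Gaussian variables, arXiv:2411.08430, 2024.

\bibitem{CA17} I.~Y.~Chun and B.~Adcock, Compressed sensing and parallel acquisition, \emph{IEEE Trans.\ Inform.\ Theory} 63 (2017).

\bibitem{CA} I.~Y.~Chun and B.~Adcock, Uniform recovery from subgaussian multi-sensor measurements, arXiv:1610.05758.

\bibitem{DSUW} G.~Dai, Z.~Su, V.~Ulyanov and H.~Wang, On log-concave-tailed chaoses and the restricted isometry property, arXiv:2401.14860, 2024.

\bibitem{Dirksen} S.~Dirksen, Tail bounds via generic chaining, \emph{Electron.\ J.\ Probab.} 20 (2015); arXiv:1309.3522.

\bibitem{EYRW} A.~Eftekhari, H.~L.~Yap, C.~J.~Rozell and M.~B.~Wakin, The restricted isometry property for random block diagonal matrices, \emph{Appl.\ Comput.\ Harmon.\ Anal.} 38 (2015); arXiv:1210.3395.

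\bibitem{HR} I.~Haviv and O.~Regev, The restricted isometry property of subsampled Fourier matrices, arXiv:1507.01768, 2015.

\bibitem{HPX} M.~Huang, Y.~Pang and Z.~Xu, Improved bounds for the RIP of subsampled circulant matrices, arXiv:1808.07333, 2018.

\bibitem{KMR} F.~Krahmer, S.~Mendelson and H.~Rauhut, Suprema of chaos processes and the restricted isometry property, \emph{Comm.\ Pure Appl.\ Math.} 67 (2014); arXiv:1207.0235.

\bibitem{MRW} S.~Mendelson, H.~Rauhut and R.~Ward, Improved bounds for sparse recovery from subsampled random convolutions, arXiv:1610.04983, 2016.

\bibitem{Oliveira} R.~I.~Oliveira, The lower tail of random quadratic forms with applications to ordinary least squares, \emph{Probab.\ Theory Related Fields} 166 (2016).

\bibitem{Pisier} G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle} 1980--1981, \'Ecole Polytechnique.

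\bibitem{RV08} M.~Rudelson and R.~Vershynin, On sparse reconstruction from Fourier and Gaussian measurements, \emph{Comm.\ Pure Appl.\ Math.} 61 (2008).

\bibitem{RV13} M.~Rudelson and R.~Vershynin, Hanson--Wright inequality and sub-gaussian concentration, \emph{Electron.\ Commun.\ Probab.} 18 (2013), no.~82, 1--9.

\bibitem{TJ} N.~Tomczak-Jaegermann, The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$ $(1\le p<\infty)$, \emph{Studia Math.} 50 (1974).

\end{thebibliography}

\end{document}
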